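# Minimal Transversals of a Hypergraph: A Sharp Bound, Enumeration, and Dominating Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph whose vertices and edges number $n$ in total has at most $4^{n/5}$ minimal transversals. The bound is attained whenever $5$ divides $n$. It determines the growth constant $\lambda=\sqrt[5]{4}\approx1.319508$ for minimal dominating sets in cobipartite graphs, and for minimal connected dominating sets in split and cobipartite graphs. The proof compares an extremal hypergraph with its local modifications and can be checked without a computer. All these sets can be listed in polynomial space, in a time that is worst-case optimal up to a polynomial factor.

## 1 Introduction

**Problem Statement.** A *hypergraph* $G=(V,E)$ consists of a finite set $V$ and a finite family $E$ of subsets of $V$, the *edges*. Repeated and empty edges are allowed. A *transversal* is a set of vertices that meets every edge, and it is *minimal* if it contains no other transversal. We write $M(G)$ for the number of minimal transversals, and we ask how large it can be in terms of
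$$n(G)=|V|+|E|.$$

This parameter arises in domination problems. A graph is *cobipartite* if its vertices can be partitioned into two cliques, and *split* if they can be partitioned into a clique and an independent set. A vertex set is *dominating* if every vertex outside it has a neighbor in it. It is a *connected dominating set* if it also induces a connected subgraph. In both graph classes, one part serves as the vertex set of a hypergraph and the other part as its edge family.

**Results.** Let $\lambda=\sqrt[5]{4}$.

**Theorem 1.**
1. *Every hypergraph $G$ satisfies $M(G)\le\lambda^{n(G)}$.*
2. *For every $n\ge3$, some hypergraph with $n(G)=n$ has $M(G)>0.86\,\lambda^n$. If $5$ divides $n$, some such hypergraph has $M(G)=\lambda^n$.*

**Theorem 2.** *Consider graphs with $n$ vertices.*
1. *A cobipartite graph has at most $2\lambda^n+n^2/4$ minimal dominating sets. The same bound holds for its minimal connected dominating sets.*
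2. *A split graph has at most $\max\{n,\lambda^n\}$ minimal connected dominating sets.*

*In all three cases, the maximum is $\Theta(\lambda^n)$.*

**Theorem 3.** *The sets counted in Theorems 1 and 2 can be listed in time $\lambda^n n^{O(1)}$ and polynomial space.*

**Previous Results.** Couturier, Heggernes, van 't Hof and Kratsch [2013] constructed cobipartite graphs with at least $4^{n/5}$ minimal dominating sets and proved an upper bound of $O(1.5875^n)$. Couturier, Letourneur and Liedloff [2015] lowered this to $O(1.4511^n)$.

For minimal connected dominating sets of split graphs, Golovach, Heggernes and Kratsch [2016] obtained $O(1.3803^n)$. Skjørten [2017] reached the base $1.3674$ for split and cobipartite graphs; see the table in [Sayadi 2019]. By the correspondence in Section 6, these are also bounds on minimal transversals, and $1.3674$ is the smallest base that we have found in the literature. The lower bound has remained at $4^{n/5}$. Our contribution is the matching upper bound.

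**Techniques.** We divide all counts by $\lambda^n$ and confine the rescaled numbers of partial solutions by linear inequalities. Rote [2019] used such a rescaling for minimal dominating sets in trees, where the inequalities describe a polytope.

Some of our inequalities come from the usual branching rules, which select or discard vertices, as in [Fomin et al. 2008]. Others come from duplicating vertices, a device familiar from Zykov [1949] and Moon and Moser [1965], and from replacing two edges by their intersection. In an extremal counterexample, these inequalities force an edge of size 4 or 5. We then show that no such edge can exist.

## 2 Preliminaries

Let $E(u)$ be the set of edges containing $u$, let $\deg u=|E(u)|$, and let $E(S)=\bigcup_{u\in S}E(u)$. A vertex $u$ *covers* a vertex $v\ne u$ if $E(v)\subseteq E(u)$. Vertices that cover each other are *twins*.

An edge $e$ is *private* for $u\in T$ if $T\cap e=\{u\}$. A transversal is minimal exactly when each of its vertices has a private edge. The letter $T$ always denotes a minimal transversal.

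For disjoint $S,U\subseteq V$, the *residual hypergraph* $G[S,U]$ is obtained by deleting the edges $E(S)$, and then removing $S\cup U$ from the vertex set and from the remaining edges.

**Observation 1.**
1. *If $u$ covers $v$, no $T$ contains both.*
2. *If $S\subseteq T$ and $T\cap U=\emptyset$, then $T\setminus S$ is a minimal transversal of $G[S,U]$.*
3. *If a new twin is added for each vertex of $S$, the resulting hypergraph has $\sum_T2^{|T\cap S|}$ minimal transversals.*
4. *If two edges $f,g$ are replaced by the single edge $f\cap g$, every $T$ that meets $f\cap g$ remains a minimal transversal.*

*Proof.* (1) The vertex $v$ would have no private edge.

(2) The set $T\setminus S$ meets all remaining edges. The private edges of its vertices avoid $S$ and therefore survive.

(3) By (1), at most one vertex from each new pair of twins is used, and the two are interchangeable.

(4) If $f$ or $g$ was private for $u$, then $f\cap g$ is private for $u$. ∎

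We put $x=1/\lambda$. All numerical estimates follow from $x^5=1/4$ and these rounded values:

| $\lambda^2$ | $\lambda$ | $x$ | $x^2$ | $x^3$ | $x^4$ |
|---|---|---|---|---|---|
| 1.741101 | 1.319508 | 0.757858 | 0.574349 | 0.435275 | 0.329877 |

## 3 Lower Bound Examples: Disjoint Edges and Triangles

Under disjoint unions, $M$ multiplies and $n$ adds. A single edge of size $s$ has $M=s$ and $n=s+1$. Hence $k$ disjoint edges of size 4 give $M=4^k=\lambda^n$. This is the example behind the graphs of Couturier et al. [2013].

For the other residues modulo 5, use one edge of size $s=2,3,5$ or $6$, together with edges of size 4. The ratio $M/\lambda^n$ is then $sx^{s+1}\ge6x^7>0.86$. This proves Theorem 1(2).

There is a second tight example. Take three disjoint vertex classes of sizes $a,b,c$, and let the edges be the three unions of two classes. This *triangle* has $ab+bc+ca$ minimal transversals. For $(a,b,c)=(3,2,2)$ we get $M=16$ and $n=10$. It accounts for the tight cases in the proof of Lemma 4.

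## 4 Listing All Minimal Transversals

We derive the hypergraph part of Theorem 3 from Theorem 1. The algorithm is the edge-by-edge method of Berge [1989], run depth-first as in [Kavvadias and Stavropoulos 2005].

Let $G_i$ have the vertex set $V$ and the first $i$ edges $e_1,\dots,e_i$. We assign to each minimal transversal $T$ of $G_i$ a *parent* among those of $G_{i-1}$. If $T$ is minimal in $G_{i-1}$, the parent is $T$. Otherwise some $u\in T$ has $e_i$ as its only private edge. This $u$ is unique because $T\cap e_i=\{u\}$, and the parent is $T\setminus\{u\}$.

We obtain a tree of depth at most $|E|$ with root $\emptyset$. The children of a node arise by adding at most one vertex, so they can be found in polynomial time. By Theorem 1, each level has at most $\lambda^{n(G)}$ nodes. A depth-first traversal therefore meets the claimed time and space bounds.

## 5 The Upper Bound

### 5.1 An extremal counterexample

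Suppose that Theorem 1(1) fails, and let $m$ be the smallest number of edges in a counterexample. Call a hypergraph *admissible* if it has at most $m$ edges.

In an admissible hypergraph, $|T|\le m$, and thus $M(G)\le(|V|+1)^m$. It follows that $M(G)x^{n(G)}$ attains a maximum $W>1$ among the admissible hypergraphs. We fix a maximizer $H$. It has exactly $m\ge1$ edges.

Give each minimal transversal of an admissible $G$ the *mass* $x^{n(G)}/W$. Let $\mu_G(\cdot)$ be the mass of the minimal transversals with a stated property, and let $\omega(G)$ be the total mass. Then $\omega(G)\le1$, with strict inequality if $G$ has fewer than $m$ edges. Since $\omega(H)=1$, we write $\Pr$ for $\mu_H$.

Observation 1(2) gives
$$\mu_G(S\subseteq T,\ T\cap U=\emptyset)\le x^{|S|+|U|+|E(S)|}\,\omega(G[S,U]).\tag{1}$$
If we require a further property of $T\setminus S$, the last factor can be replaced by the mass of that property in $G[S,U]$.

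Adding twins preserves admissibility, so Observation 1(3) gives
$$\sum_T 2^{|T\cap S|}\mu_G(T)\le\lambda^{|S|}.\qquad\text{In particular,}\quad \mu_G(u\in T)\le\lambda-\omega(G).\tag{2}$$

For $D=\{u_1,\dots,u_s\}$, let $h_G(D)=\mu_G(T\cap D\ne\emptyset)$. Classifying $T$ by its first vertex in $D$, we get
$$h_G(D)\le\sum_{i=1}^s x^{i+\deg u_i}\,\omega\bigl(G[\{u_i\},\{u_1,\dots,u_{i-1}\}]\bigr).\tag{3}$$
If $D$ is an edge, then $h_G(D)=\omega(G)$.

### 5.2 Small sets and vertices of degree one

The two lemmas of this section hold for every admissible $G$. Define
$$\delta_0=0,\qquad\delta_1=x^3<0.436,\qquad\delta_2=x^3+x^4<0.766,\qquad\delta_3=\frac{3\lambda^2+9x^5}{8}<0.9342.$$

**Lemma 1.** *Let $s\le3$.*
1. *If $D$ consists of $s$ vertices of degree at least 2, then $h_G(D)\le\delta_s$.*
2. *If $G$ has an edge of size $s$, then $\omega(G)\le sx^{s+1}$. If this edge contains a vertex of degree at least 2, then $\omega(G)\le\delta_s$.*

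*Proof.* (1) For $s\le2$, use (3). For $s=3$, add the inequalities (2) for the three pairs $S\subset D$. A transversal with one, two or three vertices in $D$ gets the coefficient $5$, $8$ or $12$, respectively. By (1), those with exactly one vertex in $D$ have mass at most $3x^5$. Hence $8h_G(D)-9x^5\le3\lambda^2$.

(2) If all vertices of the edge have degree 1, then $T$ contains exactly one of them, and (1) gives $sx^{s+1}$. If none has degree 1, use part 1.

In the mixed case, distinguish whether $T$ contains a fixed vertex of degree 1. By induction on $s$, we get $\omega(G)\le x^{s+1}+x\delta_{s-1}$. This equals $\delta_2$ for $s=2$, and it is less than $0.91<\delta_3$ for $s=3$. Finally, $\delta_s\le sx^{s+1}$. ∎

Both $\delta_s$ and $sx^{s+1}$ increase for $0\le s\le3$, so the bounds also apply to edges of size at most $s$.

**Lemma 2.** *Let $g_j=K_j\cup R_j$, for $1\le j\le c$, be distinct edges. Suppose that $K_j$ consists of $a_j$ vertices of degree 1, and that $R_j$ is a nonempty set of vertices of degree at least 2. If the numbers $a_j$ form, in some order, a column heading of Table 1, then $h_G(K_1\cup\dots\cup K_c)$ is at most the value $\eta$ in that column.*

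| | $1$ | $2$ | $1,1$ | $1,2$ | $2,2$ | $1,1,1$ | $1,1,1,1$ |
|---|---|---|---|---|---|---|---|
| $\rho=1$ | .436 | .660 | .579 | .769 | .825 | .688 | .771 |
| $\rho=2$ | .330 | .500 | .522 | .645 | .720 | .667 | .777 |
| $\rho=3$ | .250 | .379 | .440 | .538 | .597 | .584 | .692 |
| $\eta$ | **.436** | **.660** | **.579** | **.769** | **.825** | **.688** | **.777** |

*Table 1. The values of (4), rounded up, and their maxima. The column $1,2$ takes the larger value over the two orders.*

*Proof.* Number the edges so that $R_1$ is smallest, and put $\rho=\min\{3,|R_1|\}$. Let $K_j$ be the first class met by $T$, say in $v$. Then $g_j$ is private for $v$. Apply (1) with $S=\{v\}$ and $U=(g_j\setminus\{v\})\cup K_1\cup\dots\cup K_{j-1}$. The exponent is at least $1+\rho+a_1+\dots+a_j$.

For $j\ge2$, the residual hypergraph has the edge $R_1\setminus g_j$, whose vertices have kept their degrees. By Lemma 1, its mass is at most $\gamma_\rho$, where $\gamma_1=\delta_1$, $\gamma_2=\delta_2$ and $\gamma_3=1$. Thus the mass in question is at most
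$$x^{1+\rho}\Bigl(a_1x^{a_1}+\gamma_\rho\sum_{j=2}^c a_jx^{a_1+\dots+a_j}\Bigr).\tag{4}$$
Table 1 evaluates this expression. ∎

### 5.3 Degrees, sizes and intersections

We return to $H$. For $u\in e$, put $p_u=\Pr(u\in T)$ and $q_{u,e}=\Pr(T\cap e=\{u\})$. From (1), (2) and the existence of private edges,
$$1-x\le p_u\le\lambda-1,\qquad q_{u,e}\le x^{|e|+\deg u},\qquad p_u\le\sum_{e\ni u}q_{u,e}.\tag{5}$$
If $u$ covers $j$ vertices, then $u\in T$ excludes all of them, and so
$$p_u\le x^{1+\deg u+j}.\tag{6}$$
Moreover, every edge $e$ satisfies
$$\sum_{u\in e}(p_u+q_{u,e})\ge2,\tag{7}$$
because the left side counts every $T$ at least twice.

**Lemma 3.**
1. *If $u$ covers $j$ vertices, then $\deg u+j\le4$.*
2. *Every edge has size at least 4.*
3. *Every vertex has degree at least 2.*
4. *Some edge has size at most 5.*

*Proof.* (1) Compare (5) and (6), using $x^6<1-x$.

(2) We have $1\le\sum_{u\in e}p_u\le|e|(\lambda-1)$, and $3(\lambda-1)<1$.

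(3) A vertex of degree 0 would have $p_u=0$. Suppose that $u$ lies only in $e$. Then $1-x\le x^{|e|+1}$, and so $|e|=4$. If all vertices of $e$ have degree 1, then $1=\sum_{v\in e}q_{v,e}<4x^5=1$. The inequality is strict because the residual hypergraphs have fewer than $m$ edges. Otherwise Lemma 1(2) applies after $u$ is removed, and $1\le x^5+x\delta_3<0.96$.

(4) Let $e$ be a smallest edge, of size $s$. By (5) and (7),
$$2\le\sum_{u\in e}(\deg u+1)\,x^{s+\deg u}\le4s\,x^{s+3},$$
since $(d+1)x^d$ is largest at $d=3$. For $s\ge6$, the right side is at most $24x^9<1.98$. ∎

**Lemma 4.** *Let $f,g$ be two edges of $H$. Then $|g\setminus f|\ge2$, and $g\setminus f$ is not a pair of twins of degree 2.*

*Proof.* Put $A=g\cap f$, $B=g\setminus f$ and $s=|g|$, and suppose that $B$ violates the statement. If $T$ misses $A$, then $g$ is private for a vertex of $B$. Let $H'$ arise from $H$ by replacing $f$ and $g$ with $A$. Observation 1(4) and (5) give
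$$1\le x\,\omega(H')+|B|\,x^{s+2}.\tag{8}$$
For $|B|\le1$, the right side is at most $x+x^6<0.95$. This proves the first assertion for all pairs of edges.

Now let $B$ be a pair of twins of degree 2. For $s\ge6$, the right side of (8) is at most $x+2x^8<0.98$. Hence $s\in\{4,5\}$.

If $A$ contains a vertex of degree at least 3, this vertex has degree at least 2 in $H'$. By Lemma 1(2), the right side of (8) is then at most $x\delta_2+2x^6<0.96$ for $s=4$, and at most $x\delta_3+2x^7<0.996$ for $s=5$.

So all vertices of $g$ have degree 2. Let $e$ be the second edge containing $B$, and let $r=|(e\cup f)\setminus g|$. The first assertion gives $r\ge2$. There are two kinds of minimal transversals.

- Those with one vertex in $g$ have probability at most $sx^{s+2}$. The residual hypergraph retains the edge $e\setminus g$ or $f\setminus g$. For $r\le3$, Lemma 1(2) therefore supplies the additional factor $rx^{r+1}$.
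- The others have one vertex in $A$ and one in $B$, and these must have $f$ and $e$ as private edges. By (1), each of the $2(s-2)$ pairs has probability strictly less than $x^{s+r+3}$.

For $r\ge4$, the total is at most $sx^{s+2}+2(s-2)x^{s+7}<0.95$. For $r\le3$, we obtain
$$1<(sr+2s-4)\,x^{s+r+3}.$$
For $(s,r)=(4,2),(4,3),(5,2),(5,3)$, the right side is $12x^9$, $16x^{10}$, $16x^{10}$, $21x^{11}$, respectively. None of these exceeds 1. ∎

### 5.4 An inequality for one edge

Let $e$ be an edge of size $s\in\{4,5\}$. Let $K$ be the set of its vertices of degree 2, and put $k=|K|$ and $Z=e\setminus K$. Partition $K$ into twin classes $K_1,\dots,K_c$ of sizes $a_1\le\dots\le a_c$. We call $(a_1,\dots,a_c)$ the *pattern* of $e$. Let $f_i$ be the second edge containing $K_i$.

By Lemma 3(1), we have $a_i\le3$. The same lemma shows that $f_i\cap Z=\emptyset$ whenever $a_i\ge2$, because a vertex of $f_i\cap Z$ covers all of $K_i$.

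Let $G_i$ arise from $H$ by deleting the edges $e,f_i$ and the vertices in $f_i\cup K_1\cup\dots\cup K_{i-1}$. Put
$$D_i=(K_{i+1}\cup\dots\cup K_c\cup Z)\setminus f_i,\qquad h_i=h_{G_i}(D_i).$$

**Lemma 5.** *We have*
$$1\le kx^{s+2}+\Pr(T\cap K=\emptyset)+\sum_{i=1}^c a_i\,x^{2+|f_i|+a_1+\dots+a_{i-1}}\,h_i\tag{9}$$
*and*
$$\Pr(T\cap K=\emptyset)\le\sum_{i=k+1}^s x^{i+3}.\tag{10}$$

*Proof.* The first term of (9) bounds the probability that $T\cap e$ is a single vertex of $K$.

Suppose that $T$ meets $K$ and $|T\cap e|\ge2$. Let $K_i$ be the first class that it meets, say in $u$. Since $e$ is not private for $u$, the edge $f_i$ is. Hence $T\setminus\{u\}$ is a minimal transversal of $G_i$ that meets $D_i$. Now (1) gives the sum in (9).

For (10), list $K$ before $Z$ and take the terms of (3) that belong to $Z$. ∎

Suppose that $|f_i|\ge5$ whenever $D_i\ne\emptyset$. Dividing by $x^7$, we then get
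$$\Sigma:=\sum_{i=1}^c a_i\,x^{a_1+\dots+a_{i-1}}h_i\ \ge\ \theta(s,k):=\lambda^7\Bigl(1-kx^{s+2}-\sum_{i=k+1}^sx^{i+3}\Bigr).\tag{11}$$

We bound the numbers $h_i$ by the following rules.

**(a)** Always $h_i\le1$.

**(b)** If $|Z|\le3$, then $h_c\le\delta_{|Z|}$. Indeed, the vertices of $Z\setminus f_i$ lose only the edge $e$, so they have degree at least 2 in $G_i$. Apply Lemma 1(1).

**(c)** If $(a_{i+1},\dots,a_c)$ occurs in Table 1, then
$$h_i\le\begin{cases}\eta(a_{i+1},\dots,a_c)&\text{if }Z=\emptyset,\\ \eta(a_{i+1},\dots,a_c)+x^{3+a_{i+1}+\dots+a_c}&\text{if }|Z|=1.\end{cases}$$

To see (c), take $j>i$. In $G_i$, the edge $f_j$ has become $f_j\setminus f_i=K_j\cup R_j$, where $R_j=f_j\setminus(f_i\cup K_j)$. The vertices of $K_j$ now have degree 1. Those of $R_j$ lie in $Z$ or outside $e$, so they still have degree at least 2. Since $a_j\le2$, Lemma 4 shows that $R_j\ne\emptyset$. Thus Lemma 2 applies. By (1), the extra term bounds the mass of the transversals that miss all later classes and contain the vertex of $Z$.

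| $s$ | pattern | bounds on $h_1,\dots,h_c$ | $\Sigma\le$ | $\theta(s,k)>$ |
|---|---|---|---|---|
| 4 | 1,1,1,1 | .688, .579, .436, 0 | 1.378 | 1.686 |
| 4 | 1,1,2 | .769, .660, 0 | 1.270 | 1.686 |
| 5 | 1,1,1,1,1 | .777, .688, .579, .436, 0 | 1.821 | 1.964 |
| 5 | 1,1,1,2 | 1, .769, .660, 0 | 1.962 | 1.964 |
| 5 | 1,2,2 | .825, .660, 0 | 1.826 | 1.964 |
| 5 | 1,1,3 | 1, 1, 0 | 1.758 | 1.964 |
| 5 | 1,1,1,1 | .878, .829, .766, .436 | 2.137 | 2.206 |
| 5 | 1,1,2 | 1, .910, .436 | 2.191 | 2.206 |
| 5 | 2,2 | .804\*, .436 | 2.109 | 2.206 |
| 5 | 1,3 | 1, .436 | 1.992 | 2.206 |
| 5 | 1,1,1 | 1, 1, .766 | 2.198 | 2.206 |
| 5 | 1,2 | 1, .766 | 2.162 | 2.206 |
| 5 | 1,1 | 1, 1 | 1.758 | 1.887 |
| 5 | 2 | .935 | 1.870 | 1.887 |
| 5 | 1 | 1 | 1.000 | 1.145 |

*Table 2. Patterns that violate (11). All entries except the starred one follow from rules (a)–(c).*

For the starred entry, let $Z=\{z\}$ and consider the edge $K_2\cup R_2$ of $G_1$. It does not contain $z$. The transversals meeting $K_2$ have mass at most $2x^{3+|R_2|}$. Those that miss $K_2$ and contain $z$ have mass at most $x^5$.

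If $|R_2|\ge2$, this gives $h_1\le3x^5=0.75$. If $|R_2|=1$, the edge $R_2$ survives the selection of $z$, and Lemma 1(2) contributes a factor $x^2$ to the second term. Then $h_1\le2x^4+x^7<0.804$.

### 5.5 Edges of size four

**Lemma 6.** *$H$ has no edge of size 4.*

*Proof.* Let $|e|=4$. By (5) and (7),
$$\sum_{u\in e}q_{u,e}\ge6-4\lambda>0.7219.\tag{12}$$
If $e$ had a vertex of degree at least 3, the sum would be at most $3x^6+x^7<0.713$. Hence $k=4$. Lemma 4, applied to $e\setminus f_2$, excludes the patterns $(1,3)$ and $(2,2)$. The patterns $(1,1,1,1)$ and $(1,1,2)$ remain.

Suppose that $K_i=\{u\}$ and $|f_i|=4$. Let $v$ be another vertex of $e$, with second edge $f$. The residual hypergraph $H[\{v\},e\setminus\{v\}]$ has the edge $f_i\setminus\{u\}$ of size 3. If its three vertices all had degree 1 there, they would all lie in $f$. Then $f_i\setminus f=\{u\}$, contrary to Lemma 4. Thus Lemma 1(2) gives $q_{v,e}\le x^6\delta_3$. The sum in (12) is at most $x^6(1+3\delta_3)<0.7205$, a contradiction.

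Hence $|f_i|\ge5$ for every class of size 1. Since $D_c=\emptyset$, inequality (11) applies. It contradicts the first two rows of Table 2. ∎

### 5.6 Edges of size five

All edges now have size at least 5, so (11) holds for every edge of size 5.

**Lemma 7.** *An edge of size 5 contains no vertex of degree 2.*

*Proof.* Table 2 excludes all patterns with $1\le k\le5$ except $(2,3)$ and $(3)$. The pattern $(2,3)$ contradicts Lemma 4, because $e\setminus f_2=K_1$.

For the pattern $(3)$, we have $h_1\le\delta_2$. If $|f_1|\ge6$, Lemma 5 gives
$$1\le3x^7+(x^7+x^8)+3x^8\delta_2<0.94.$$
If $|f_1|=5$, recall that $f_1\cap Z=\emptyset$. The edge $f_1\setminus K$ of size 2 therefore survives in both residual hypergraphs used for (10). By Lemma 1(2),
$$1\le3x^7+2x^3(x^7+x^8)+3x^7\delta_2<0.99.\qquad∎$$

### 5.7 The regular case

Let $e=\{u_1,\dots,u_5\}$ be any edge of size 5, in any order, and let $H_i=H[\{u_i\},\{u_1,\dots,u_{i-1}\}]$. All degrees in $e$ are at least 3. Classifying $T$ by its first vertex in $e$ gives
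$$1\le p_{u_1}+\sum_{i=2}^5x^{i+3}\,\omega(H_i).\tag{13}$$

Since $x^5+x^6+x^7+x^8<0.692$, every vertex $u$ of an edge of size 5 has $p_u>0.308$. By (6), such a vertex has degree 3 and no twin. Its three edges all have size 5, since otherwise (5) gives $p_u\le2x^8+x^9<0.301$.

An edge of size 5 exists by Lemmas 3 and 6. We distinguish two cases.

*Case 1: Two edges $e,g$ of size 5 share at least two vertices.* By Lemma 4, they share two or three. List these first in $e$. For $i=4,5$, the hypergraph $H_i$ has the edge $g\setminus e$, of size 2 or 3.

If a vertex $v$ of this edge has degree 1 in $H_i$, then $E(v)=\{g\}\cup(E(u_i)\setminus\{e\})$ in $H$. Two such vertices would be twins. So some vertex of $g\setminus e$ has degree at least 2 in $H_i$, and $\omega(H_i)\le\delta_3$. Now (13) yields
$$1\le(\lambda-1)+x^5+x^6+\delta_3(x^7+x^8)<0.995.$$

*Case 2: Any two edges of size 5 share at most one vertex.* Fix such an edge $e$ and another edge $g$ through $u_1$. For $i\ge2$, the hypergraph $H_i$ has the edge $g\setminus\{u_1\}$ of size 4.

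Each of the two edges at $u_i$ other than $e$ contains at most one of these four vertices, and none of the four lies in both. In $H_i$, all four therefore have degree at least 2, and at least two have degree 3. Put two of degree 3 in the second and third positions. Apply (3) to this edge, but bound its first term by (2):
$$\omega(H_i)\le\bigl(\lambda-\omega(H_i)\bigr)+x^5+x^6+x^6.$$
Hence $\omega(H_i)<0.9743$, and (13) yields
$$1\le(\lambda-1)+0.9743\cdot0.692<0.994.$$

Both cases are impossible, so $H$ does not exist. This proves Theorem 1(1). ∎

## 6 Dominating Sets in Cobipartite and Split Graphs

We prove Theorem 2. The case $n=1$ is trivial.

Partition a cobipartite graph into nonempty cliques $X$ and $Y$. Any vertex of $X$ together with any vertex of $Y$ dominates the graph. Hence a minimal dominating set that meets both cliques is such a pair. A connected set that meets both cliques contains an adjacent pair of this kind, so the same holds for minimal connected dominating sets. There are at most $n^2/4$ pairs.

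A subset of $X$ dominates the graph exactly when it is a transversal of the hypergraph
$$\bigl(X,\ (N(y)\cap X)_{y\in Y}\bigr),$$
where $N(y)$ is the neighborhood of $y$. Such a subset is automatically connected. By Theorem 1, at most $\lambda^n$ minimal solutions lie in $X$, and likewise in $Y$.

Next consider a split graph with clique $X$ and independent set $Y$. A complete graph has $n$ minimal connected dominating sets, so assume that the graph is not complete. Then $Y\ne\emptyset$, and no single vertex of $Y$ is dominating.

If a connected dominating set contains $y\in Y$, it therefore also contains a neighbor of $y$. This neighbor dominates everything that $y$ dominates. Since $N(y)$ is a clique, removing $y$ also preserves connectivity. Thus the minimal connected dominating sets are precisely the minimal transversals of the hypergraph displayed above, and there are at most $\lambda^n$ of them.

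For the lower bounds, take the incidence graph of an example from Section 3. Make $V$ a clique, and make $E$ a clique or leave it independent. Every minimal transversal becomes a minimal dominating set and a minimal connected dominating set. ∎

These correspondences, together with a direct test of the pairs, reduce the listing problems for graphs to Section 4. This completes the proof of Theorem 3.

## 7 Outlook and Open Questions

### 7.1 Exact values and extremal hypergraphs

Disjoint unions of edges of size 4 and triangles with classes $(3,2,2)$ attain $\lambda^n$. Are there other cases of equality? When $5$ does not divide $n$, we have determined the maximum only up to a constant factor. Triangles help here too: the classes $(3,3,2)$ give 21 minimal transversals for $n=11$, whereas disjoint edges give at most 20.

### 7.2 Hypergraphs with many edges

Our tight examples have $7/3\le|V|/|E|\le4$. It would be useful to know the growth constant for smaller ratios. The case $|V|=|E|$ includes the closed neighborhoods of an arbitrary graph, whose minimal transversals are the minimal dominating sets studied by Fomin et al. [2008].
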